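\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Lat}{\mathrm{Lat}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mxg}{M\rtimes_\alpha G}
\newcommand{\gen}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\begin{center}
{\LARGE THE INVERSE GALOIS PROBLEM FOR\\[2mm] CROSSED PRODUCTS OF\\[2mm] VON NEUMANN ALGEBRAS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Let a countable group $G$ act by properly outer $*$-automorphisms on a von Neumann algebra $M$ with separable predual. We characterize the lattices that occur as intervals of von Neumann algebras between $M$ and $\mxg$, and show that each is the full lattice of intermediate subfactors of an irreducible inclusion of II$_1$ factors. Among them are all continuous lattices with a countable base and all commutative subspace lattices on separable Hilbert spaces. A fixed group $G$ produces every lattice in this class if and only if it is nonamenable. Finally, when the action on the center has infinite orbits, the abstract lattice of all intermediate algebras is a complete invariant of the associated measured groupoid.
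\end{abstract}

\section{Introduction}\label{sec1}

A Galois correspondence raises two inverse questions: which lattices does it produce, and how much of the original data can be read from the lattice? We answer both for crossed products by discrete groups. We first recall the known cases, writing $\Lat(N\subseteq M)$ for the lattice of von Neumann algebras lying between $N$ and $M$.

For an outer action of $G$ on a factor $M$, work of Choda \cite{Cho}, Izumi, Longo and Popa \cite{ILP}, and Cameron and Smith \cite{CS1} identifies $\Lat(M\subseteq\mxg)$ with the subgroup lattice of $G$. Its intervals are algebraic lattices, and T\r{u}ma \cite{Tum}, strengthening the theorem of Gr\"atzer and Schmidt \cite{GS}, proved that every algebraic lattice is an interval in a subgroup lattice. Repnitski\u{\i} and T\r{u}ma \cite{RT} showed that countable locally finite groups suffice when there are countably many compact elements. So amenability places no restriction on the intervals in the factor case. Watatani \cite{Wat} initiated the study of which lattices are intermediate subfactor lattices, concentrating on finite index; see also \cite{Xu}. Algebraic lattices have also been realized as intervals for embeddability of II$_1$ factors by Popa and Vaes \cite{PV}.

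The picture changes when the center is diffuse. For a Cartan masa, the intermediate algebras correspond to subequivalence relations \cite{Dye,Aoi}. For a general properly outer action, Cameron and Smith \cite{CS2} showed that they correspond to families $(z_g)_{g\in G}$ of central projections satisfying
\begin{equation}\label{CS}
z_e=1,\qquad z_g=\alpha_g(z_{g^{-1}}),\qquad z_{gh}\geq z_g\alpha_g(z_h),\qquad g,h\in G.
\end{equation}
These lattices need not have any nonzero compact elements, so the representation theory of algebraic lattices does not describe them. Subequivalence relations have been studied from a topological viewpoint (see \cite{LM} and its references), but we know of no earlier description of the abstract lattices that arise.

Our first result gives such a description. The last relation in \eqref{CS} has the form $p*p\leq p$, where $*$ is an operation on the projections of an abelian von Neumann algebra that preserves suprema in each variable. We call the lattice of solutions of any inequality of this form \emph{measurably algebraic}. The operation need not be associative, or come from a group in any way. Theorem \ref{main} says that the intervals in crossed products, and those above Cartan masas, are exactly the measurably algebraic lattices. Moreover, each is the lattice of all intermediate subfactors of an irreducible inclusion $L^\infty(Y)\rtimes\Lambda\subseteq L^\infty(Y)\rtimes\F_\infty$ of II$_1$ factors. For example, the ideal lattice of any separable C$^*$-algebra is an intermediate subfactor lattice.

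Our second result is that, in contrast to the factor case, the intervals detect amenability. We exhibit one measurably algebraic lattice that occurs in no crossed product by an amenable group, and above no Cartan masa in an injective algebra. On the other hand, every nonamenable group produces every measurably algebraic lattice (Theorem \ref{dichotomy}). Thus there are just two sides to this universality question, and amenability separates them.

Our third result concerns the whole lattice. If the action on the center has infinite orbits, then every isomorphism between two such lattices comes from an isomorphism of the underlying groupoids (Theorem \ref{recon}). For free actions on abelian algebras, isomorphism of the lattices is therefore the same as orbit equivalence. For Bernoulli actions of ICC groups with property (T), the lattice determines the group and the action.

We do not settle Watatani's problem for finite index, since our construction gives no control of the index. The corresponding problem for finite groups has an announced negative solution \cite{OAI}. Nor do we characterize the lattices of arbitrary inclusions; see Remark \ref{limits}.

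Section \ref{sec2} introduces measurably algebraic lattices and encodes each by a measure on triples. Section \ref{sec3} proves an equivariant form of T\r{u}ma's theorem. These are combined in Section \ref{sec4} by means of a Markov field on a forest. Section \ref{sec5} treats amenability, and Section \ref{sec6}, which uses only the conventions of Section \ref{sec2}, contains the reconstruction theorem.

Several ideas come from earlier work. Semilattice-valued group valuations are the method of \cite{RT}, and attaching cycles to a graph goes back to J\'onsson \cite{Jon} and Pudl\'ak \cite{Pud}. Lemma \ref{coupling} is a relative of the null set theorem of Arveson \cite{Arv} and the marginal duality of Kellerer \cite{Kel}. The finiteness argument in Lemma \ref{labels} follows Tsirelson's treatment of spectral sets \cite{Tsi}, and the averaging in Theorem \ref{obstruction} follows Zimmer \cite{Zim}. Section \ref{sec6} is modeled on Whitney's theorem on line graphs \cite{Whi} and Ore's work on partition lattices \cite{Ore}.

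\section{Measurably algebraic lattices}\label{sec2}

Throughout, acting groups are countable and von Neumann algebras have separable preduals. The result of \cite[Theorem 3.3]{CS2} that we need is the following. For a properly outer action $\alpha$ of $G$ on $M$, the map
\[
(z_g)_{g\in G}\longmapsto\overline{\mathrm{span}}^{w^*}\{Mz_gg:g\in G\}
\]
is an order isomorphism from the families of central projections satisfying \eqref{CS} onto $\Lat(M\subseteq\mxg)$.

Let $\G$ be a discrete measured groupoid over a standard probability space $(X,\mu)$, with source map $s$. Thus $\G$ is a Borel groupoid with countable fibers, and saturations of null sets are null. A set of arrows is null if its sources form a null set. We write $\Sub(\G)$ for the lattice of Borel subgroupoids containing all the units, modulo null sets. Discarding an invariant null subset of $X$ makes any countable list of almost everywhere relations hold exactly, and we will do this freely. Borel choices from countable fibers are made by the Lusin--Novikov theorem.

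If the center of $M$ is $L^\infty(X)$, then $G$ acts on $X$, and \eqref{CS} says that the arrows $x\to gx$ with $z_g(gx)=1$ form a subgroupoid of the transformation groupoid $G\ltimes X$. Hence
\begin{equation}\label{latsub}
\Lat(M\subseteq\mxg)\cong\Sub(G\ltimes X).
\end{equation}
Likewise, if $\mathcal A\subseteq M$ is a Cartan masa with Feldman--Moore relation $\mathcal R$ \cite{FM}, then $\Lat(\mathcal A\subseteq M)\cong\Sub(\mathcal R)$ by \cite{Aoi}.

\begin{defn}
A \emph{product} on an abelian von Neumann algebra $\Z$ is a binary operation $*$ on its projections that preserves arbitrary suprema in each variable. In particular, $0*p=p*0=0$. A projection $p$ is \emph{closed} if $p*p\leq p$. The closed projections are stable under infima, so they form a complete lattice $L(\Z,*)$. A lattice isomorphic to one of these is \emph{measurably algebraic}.\hfill$\square$
\end{defn}

When $\Z=L^\infty(\Omega,\nu)$, we identify projections with measurable sets modulo null sets.

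\begin{lem}\label{necessary}
Every interval in a measurably algebraic lattice is measurably algebraic. In particular, this is true of every interval in $\Sub(\G)$.
\end{lem}

\begin{proof}
Let $p_0\leq p_1$ be closed. For nonzero projections $p,q\leq p_1-p_0$, put
\[
p\circ q=\big((p+p_0)*(q+p_0)\big)(p_1-p_0),
\]
and put $p\circ q=0$ if $p$ or $q$ is zero. This is a product on $\Z(p_1-p_0)$. Since $(p+p_0)*(p+p_0)\leq p_1$, the projection $p$ is closed for $\circ$ exactly when $p+p_0$ is closed for $*$.

For the second statement, $A*B=AB^{-1}$ defines a product on $L^\infty(\G)$, and $\Sub(\G)$ is the interval of closed sets that contain the units.
\end{proof}

Recall from \cite{GHK} that, in a complete lattice, $x\ll y$ means that every directed set with supremum at least $y$ contains an element above $x$. The lattice is \emph{continuous} if every $y$ is the supremum of the elements $x\ll y$. The relation $\ll$ is then compatible with finite joins and interpolates: $x\ll y$ implies $x\ll w\ll y$ for some $w$. A \emph{base} is a set $B$ such that $x\ll y$ implies $x\leq c\ll y$ for some $c\in B$. Examples with a countable base include algebraic lattices with countably many compact elements, the interval $[0,1]$, and the ideal lattices of separable C$^*$-algebras.

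\begin{lem}\label{examples}
Commutative subspace lattices on separable Hilbert spaces, and continuous lattices with a countable base, are measurably algebraic.
\end{lem}

\begin{proof}
For a commutative subspace lattice $L$, take $\Z=L''$. For $q\neq0$, let $p*q$ be the least member of $L$ that dominates $p$. Then $L=L(\Z,*)$.

Now let $L$ be continuous with countable base $B$. For each pair $0\neq c\ll c'$ in $B$, interpolation gives elements $c_r$, indexed by the dyadic rationals in $[0,1]$, with $c_0=c$, $c_1=c'$ and $c_r\ll c_{r'}$ for $r<r'$. Take one copy of $(0,1)$ for each such pair, call it a \emph{column}, and define $\lambda(t)=\sup_{r<t}c_r$ on it. Then $c\leq\lambda\leq c'$ on this column, and $\lambda(t)\ll\lambda(t')$ for $t<t'$. Whenever $0\neq x\ll y$, there is a column on which $x\leq\lambda\leq y$.

Let $\Omega$ be the disjoint union of the columns, with the Lebesgue measure class, and put $p_a=\{\lambda\leq a\}$ for $a\in L$. Then $p_0=\emptyset$, and the preceding sentence shows that $a\mapsto p_a$ is an order embedding. Define
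\begin{align*}
I(A)&=\{x\in L: A\cap\{\lambda\geq x\}\text{ is not null}\},\\
A*A'&=\sup\{p_{x\vee y}:x\in I(A),\ y\in I(A')\}.
\end{align*}
The map $I$ preserves countable unions, so $*$ is a product. Each $p_a$ is closed.

Conversely, let $A$ be closed and not null. Each $x\in I(A)$ satisfies $x\ll x'$ for some $x'\in I(A)$, as one sees by moving up slightly in a suitable column. Given $x,y\in I(A)$, not both zero, choose such $x',y'$. There is a column on which $x\vee y\leq\lambda\leq x'\vee y'$. It lies in $p_{x'\vee y'}\leq A$, so $x\vee y\in I(A)$. Thus $I(A)$ is a directed lower set; let $a$ be its supremum. Almost every $t\in A$ has a non-null part of $A$ above it in its column, so $\lambda(t)\in I(A)$. This gives $A\leq p_a$. If $t$ is interior to $p_a$, then $\lambda(t)\ll a$, so $\lambda(t)\in I(A)$ and $p_{\lambda(t)}\leq A$. Using rational $t$, we obtain $p_a\leq A$.
\end{proof}

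The next lemma replaces an abstract product by a measure.

\begin{lem}\label{coupling}
Let $*$ be a product on $L^\infty(\Omega,\nu)$, where $(\Omega,\nu)$ is a standard probability space. There is a probability measure $\rho$ on $\Omega^3$, whose three marginals are equal and equivalent to $\nu$, such that
\begin{equation}\label{rho}
A*A\leq A\quad\Longleftrightarrow\quad\rho\big(A\times A\times(\Omega\setminus A)\big)=0.
\end{equation}
\end{lem}

\begin{proof}
We may take $\Omega$ to be the Cantor set. Call a box $A_1\times A_2\times A_3$ \emph{void} if $(A_1*A_2)\cap A_3$ is null. Give the boxes the metric $\sum_i\nu(A_i\triangle A_i')$, and let $(V_k)$ be a dense sequence of void boxes. The positive measures on $\Omega^3$ with all marginals at most $\nu$ form a weak$^*$ compact metrizable set. Each of them is $1$-Lipschitz on boxes, so approximation by clopen boxes shows that evaluation at a box is continuous on this set. Let $\mathcal K$ be the closed subset of measures vanishing on every void box.

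We claim that each non-void box $V=A_1\times A_2\times A_3$ has positive measure for some member of $\mathcal K$. Consider the finite partition of $\Omega$ generated by the sides of $V,V_1,\dots,V_n$, ignoring null cells. Assign nonnegative weights to those triples of cells whose product lies in $V$ and in none of $V_1,\dots,V_n$. Require that, in each of the three positions, the total weight involving a cell $C$ is at most $\nu(C)$. Choose the weights so that their sum $m_n$ is maximal.

Let $S_{n,i}$ be the union of the cells for which the constraint in position $i$ is an equality. Then $\nu(S_{n,i})\leq m_n$. By maximality, every product of cells inside $\prod_i(A_i\setminus S_{n,i})$ lies in some $V_k$. Since $*$ preserves finite suprema, this box is void.

If $\liminf m_n=0$, pass to a subsequence with $\sum m_n<\infty$. The void boxes $\prod_i(A_i\setminus\bigcup_{n\geq k}S_{n,i})$ then increase to $V$, making $V$ void. So $\liminf m_n>0$. Spread the weight of each triple over the product of its cells in proportion to $\nu^3$. Any weak$^*$ cluster point of the resulting measures lies in $\mathcal K$ and gives $V$ positive measure. This proves the claim.

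Let $\rho_0=\sum_j2^{-j}\kappa_j$ for a dense sequence $(\kappa_j)$ in $\mathcal K$. A box is $\rho_0$-null exactly when it is void, so $\rho_0$ satisfies \eqref{rho}. Add to $\rho_0$ its images under
\[
(\omega_1,\omega_2,\omega_3)\mapsto(\omega_3,\omega_1,\omega_1),\qquad
(\omega_1,\omega_2,\omega_3)\mapsto(\omega_2,\omega_3,\omega_2),
\]
and the copy of $\nu$ on the diagonal. The added measures vanish on every $A\times A\times(\Omega\setminus A)$. Each marginal of the sum equals $\nu$ plus the three marginals of $\rho_0$. Normalizing gives $\rho$.
\end{proof}

\section{Valued groups}\label{sec3}

In this section $P$ is a countable join-semilattice with least element $0$, in which each element has only finitely many elements below it. A countable group $\Sigma$ acts on $P$ by automorphisms. Our goal is Theorem \ref{valued}; the compatibility with $\Sigma$ is what allows it to be used measurably.

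\begin{defn}
A \emph{valued group} is a group $H$, with an action of $\Sigma$ by automorphisms and an equivariant map $\delta:H\to P$, such that
\[
\delta(e)=0,\qquad\delta(h^{-1})=\delta(h),\qquad\delta(hk)\leq\delta(h)\vee\delta(k).
\]
We write $H_0$ for the subgroup $\delta^{-1}(0)$. Embeddings of valued groups are required to preserve $\delta$ and the action.\hfill$\square$
\end{defn}

We will use graphs whose edges are labelled by elements of $P$. The \emph{cost} of a path is the join of its labels. Such a graph is \emph{geodesic} if, for any two vertices $u,v$, the costs of paths from $u$ to $v$ have a least element $d(u,v)$. In that case $d(u,w)\leq d(u,v)\vee d(v,w)$.

\begin{lem}\label{glue}
Let $U_i$, $i\in\mathbb Z/7$, be disjoint geodesic graphs with vertices $x_i,y_i\in U_i$, and put $p_i=d(x_i,y_i)$. Suppose that any three cyclically consecutive $p_i$ have join $p=\bigvee_ip_i$. Join each $y_i$ to $x_{i+1}$ by an edge labelled $0$. The resulting graph is geodesic, and distances within each $U_i$ are unchanged.
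\end{lem}

\begin{proof}
It suffices to consider paths without repeated vertices. Such a path between $u,v\in U_i$ either stays in $U_i$ or crosses all six other graphs. In the latter case its cost dominates $p\geq p_i$ and one of
\[
d(u,x_i)\vee d(y_i,v),\qquad d(u,y_i)\vee d(x_i,v).
\]
Hence it dominates $d(u,v)$.

If $u\in U_i$ and $v\in U_j$ with $i\neq j$, the path follows one of the two arcs of the cycle. The least costs in the two directions are
\[
d(u,y_i)\vee\bigvee_{i<k<j}p_k\vee d(x_j,v)\qquad\text{and}\qquad
d(u,x_i)\vee\bigvee_{j<k<i}p_k\vee d(y_j,v),
\]
with indices in cyclic order. One of these arcs has at least three interior indices. Its cost dominates $p$, and so, by the triangle inequality, dominates the other cost.
\end{proof}

\begin{lem}\label{extend}
Every countable valued group $H$ embeds in a countable valued group $H'$ such that
\[
a,b,c\in H,\quad\delta(a)\leq\delta(b)\vee\delta(c)\quad\Longrightarrow\quad a\in\gen{b,c,H'_0}.
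\]
\end{lem}

\begin{proof}
Let $Q$ be the set of triples $r=(a,b,c)$ with $\delta(a)\leq\delta(b)\vee\delta(c)$. Define
\[
U^0=H,\qquad U^{n+1}=U^n\times Q\times\{1,\dots,6\}\times H,\qquad U=\bigsqcup_{n\geq0}U^n.
\]
Let $H$ act on $U$ by right multiplication in the last coordinate. Join $u$ to $uh$ by an edge labelled $\delta(h)$, so that each orbit is a geodesic graph. For $u\in U$ and $r=(a,b,c)\in Q$, write $u_i=(u,r,i,e)$ and $(b_1,\dots,b_6)=(b,c,b,c,b,c)$. Add edges labelled $0$ between the pairs
\begin{equation}\label{chain}
\{u,u_1\},\quad\{u_1b_1,u_2\},\quad\dots,\quad\{u_5b_5,u_6\},\quad\{u_6b_6,ua\}.
\end{equation}

This graph can be built from $U^0$ by treating the pairs $(u,r)$ one at a time, in an order in which $u$ is always already present. At each step Lemma \ref{glue} applies to the graph built so far and six new orbits. Indeed, any three consecutive terms of the cyclic word $a,b,c,b,c,b,c$ include both $b$ and $c$. Consequently $U$ is geodesic and $d(u,uh)=\delta(h)$. The coordinatewise action of $\Sigma$ satisfies $d(\sigma u,\sigma v)=\sigma d(u,v)$.

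Put $V=U\times\mathbb N$, and extend $d$ and the two actions to $V$ and to $V\times\{1,2,3\}$ through the $U$-coordinate. Let $W$ be the group of permutations $w$ of $V\times\{1,2,3\}$, written on the right, for which the values $d(v,vw)$ have an upper bound in $P$. There are then only finitely many such values; let $\delta(w)$ be their join. With $\Sigma$ acting by conjugation, $W$ is a valued group. We embed $H$ in $W$ by letting it act on $V\times\{1\}$ and fix the other two layers.

Fix $(a,b,c)\in Q$ and let $K=\gen{b,c,W_0}$. We show that $a\in K$. For an injection $f:V\to V$ and $i\neq j$, let $t_{ij}(f)$ be the involution that interchanges $(v,i)$ with $(f(v),j)$ for every $v\in V$ and fixes all other points. Call $f$ \emph{admissible} if $t_{ij}(f)\in K$. This does not depend on $i,j$, because permutations of the layers lie in $W_0$. The identity is admissible, and there are two rules.
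\begin{itemize}
\item[(i)] If $f$ is admissible and $f'$ is an injection with $d(f(v),f'(v))=0$ for all $v$, then $f'$ is admissible. Indeed, the involution interchanging each $(f(v),2)$ with $(f'(v),3)$ lies in $W_0$ and conjugates $t_{12}(f)$ to $t_{13}(f')$.
\item[(ii)] If $f$ is admissible and $k\in\{b,c\}$, then $v\mapsto f(v)k$ is admissible. This follows by conjugating $t_{21}(f)$ by $k$.
\end{itemize}
Each map $u\mapsto u_i$ is injective. Applying these rules alternately along \eqref{chain} therefore shows that $f_a:v\mapsto va$ is admissible.

The product $t_{12}(f_a)t_{12}(\mathrm{id})\in K$ acts as $a,a^{-1},e$ on the three layers. All permutations of the index set $\mathbb N\times\{1,2,3\}$ lie in $W_0$. So, for every partition of this index set into three infinite parts, $K$ contains the element acting as $a,a^{-1},e$ over the respective parts. Divide the index set into four infinite parts, the first being $\mathbb N\times\{1\}$. In the evident notation,
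\[
a=(a,e,e,e)=(a,a,a^{-1},e)(e,a^{-1},a,e)\in K.
\]

Each triple in $Q$ requires only finitely many elements of $W_0$. Let $H'$ be generated by $H$ and the $\Sigma$-orbits of all these elements.
\end{proof}

\begin{thm}\label{valued}
There is a countable valued group $H$ such that $\delta:H\to P$ is surjective and
\begin{equation}\label{complete}
\delta(h)\leq\delta(k_1)\vee\dots\vee\delta(k_n)\quad\Longrightarrow\quad h\in\gen{k_1,\dots,k_n,H_0}.
\end{equation}
\end{thm}

\begin{proof}
Start with the finite subsets of $P$ under symmetric difference, valued by $\delta(F)=\bigvee F$. Apply Lemma \ref{extend} repeatedly and take the union. Then $\delta$ is surjective and \eqref{complete} holds for $n\leq2$. For larger $n$, choose $k$ with $\delta(k)=\delta(k_1)\vee\delta(k_2)$ and use induction.
\end{proof}

\section{Intermediate subfactors}\label{sec4}

Fix a product on $L^\infty(\Omega,\nu)$, with lattice $L$, and let $\rho$ be given by Lemma \ref{coupling}. We replace $\nu$ by the common marginal of $\rho$.

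Take a forest with countably infinitely many components and two kinds of vertices, \emph{sites} and \emph{nodes}. Each node $n$ has exactly three neighbors $n_1,n_2,n_3$, which are sites, and the edge to $n_i$ has color $i$. Each site meets countably infinitely many edges of each color, all leading to nodes. Let $T$ be the set of sites. The color-preserving automorphisms act transitively on $T$.

We define a probability measure $\mu$ on $X=\Omega^T$, treating different components independently. In each component, choose a root site and give its coordinate the law $\nu$. Work outward: on reaching a node $n$ from $n_i$, draw the other two coordinates from $\rho$ conditioned on $x_{n_i}$, independently of all other choices. Since the marginals of $\rho$ all equal $\nu$, moving a root across a node does not change $\mu$. Thus $\mu$ is invariant under the color-preserving automorphisms, and each triple $(x_{n_1},x_{n_2},x_{n_3})$ has law $\rho$.

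Fix a site $o$. Choose such an automorphism $\sigma_0$ that fixes $o$, and under which every branch at $o$ and every other component has an infinite orbit. Let $\Sigma$ be a countable group of color-preserving automorphisms that contains $\sigma_0$ and is transitive on $T$.

\begin{lem}\label{forest}
Every $\sigma_0$-invariant function in $L^\infty(X)$ is a function of $x_o$, and $\Sigma$ acts ergodically on $X$.
\end{lem}

\begin{proof}
Given $x_o$, the coordinates on the different branches at $o$ and on the other components are independent. So
\[
\int(f\circ\sigma_0^n)\,\bar g\,d\mu\longrightarrow\int E(f\mid x_o)\,\overline{E(g\mid x_o)}\,d\mu
\]
for cylinder functions, and by approximation for all $f,g\in L^2(X)$. Taking $f=g$ invariant gives $f=E(f\mid x_o)$. By transitivity, a $\Sigma$-invariant function is also a function of $x_t$ for a site $t$ in another component. Independence then makes it constant.
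\end{proof}

Call $F\subseteq T$ \emph{complete} if $n_1,n_2\in F$ implies $n_3\in F$ for every node $n$. Singletons are complete, and every finite set lies in a finite complete set. To see the latter, take the subtree spanned by the set in each component that it meets, and add all neighbors of the nodes of that subtree. A node adjacent to two of the resulting sites already belongs to the subtree.

The finite complete sets therefore form a semilattice $P$ as in Section \ref{sec3}. Take $H$ from Theorem \ref{valued}, and set
\[
\Gamma=H\rtimes\Sigma,\qquad\Gamma_0=H_0\rtimes\Sigma.
\]
Let $\Gamma$ act on $X$ through its quotient $\Sigma$, and write $\alpha$ for the action on $L^\infty(X)$.

\begin{lem}\label{families}
The families $(z_\gamma)_{\gamma\in\Gamma}$ of projections in $L^\infty(X)$ that satisfy \eqref{CS} and equal $1$ on $\Gamma_0$ form an ordered set isomorphic to $L$.
\end{lem}

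\begin{proof}
For such a family and $\lambda\in\Gamma_0$, applying \eqref{CS} to $\lambda$ and to $\lambda^{-1}$ gives
\begin{equation}\label{double}
z_{\gamma\lambda}=z_\gamma,\qquad z_{\lambda\gamma}=\alpha_\lambda(z_\gamma).
\end{equation}
It follows that the formula $z_{h\sigma}=z_h$ identifies these families with the families $(z_h)_{h\in H}$ satisfying
\begin{equation}\label{onH}
z_h=1\ \ (h\in H_0),\quad z_{h^{-1}}=z_h,\quad z_{hk}\geq z_hz_k,\quad z_{\sigma(h)}=\alpha_\sigma(z_h).
\end{equation}

Suppose that \eqref{onH} holds. For each projection $p$, the set $\{h:z_h\geq p\}$ is a subgroup containing $H_0$. By \eqref{complete},
\begin{equation}\label{monotone}
\delta(h)\leq\delta(k_1)\vee\dots\vee\delta(k_n)\quad\Longrightarrow\quad z_h\geq z_{k_1}\cdots z_{k_n}.
\end{equation}
So we may define $q_t=z_h$ using any $h$ with $\delta(h)=\{t\}$, and \eqref{monotone} gives $z_h=\prod_{t\in\delta(h)}q_t$ for every $h$. We also have $q_{\sigma t}=\alpha_\sigma(q_t)$. By Lemma \ref{forest}, $q_o=1_A(x_o)$ for some $A\subseteq\Omega$, and hence
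\begin{equation}\label{formula}
z_h(x)=\prod_{t\in\delta(h)}1_A(x_t),\qquad h\in H.
\end{equation}
For a node $n$ we have $\{n_3\}\leq\{n_1\}\vee\{n_2\}$ in $P$, so $q_{n_3}\geq q_{n_1}q_{n_2}$. By \eqref{rho}, $A$ is closed.

Conversely, if $A$ is closed, then $\{t:x_t\in A\}$ is complete for almost every $x$. Thus \eqref{formula} defines a family satisfying \eqref{onH}. Both directions of this correspondence preserve order.
\end{proof}

The action of $\Gamma$ on $X$ is not free. The next lemma corrects this without changing the lattice.

\begin{lem}\label{free}
Let $\F_\infty=\gen{f_1,f_2,\dots}$ act freely on a standard probability space $Y$, preserving the measure, with $f_1$ ergodic. There are a measure-preserving action of $\F_\infty$ on $X$ and a subgroup $\Lambda$, ergodic on $X\times Y$, such that
\[
L\cong\Lat\big(L^\infty(X\times Y)\rtimes\Lambda\subseteq L^\infty(X\times Y)\rtimes\F_\infty\big).
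\]
\end{lem}

\begin{proof}
Choose a surjection $\pi:\F_\infty\to\Gamma$ with $\pi(f_1)=e$. Let $\F_\infty$ act on $X$ through $\pi$, and put $\Lambda=\pi^{-1}(\Gamma_0)$. The diagonal action on $X\times Y$ is free, and its $f_1$-invariant functions are precisely $L^\infty(X)$. So $\Lambda$ is ergodic by Lemma \ref{forest}.

By \cite[Theorem 3.3]{CS2}, the displayed lattice consists of the families $(z_g)_{g\in\F_\infty}$ satisfying \eqref{CS} and equal to $1$ on $\Lambda$. As in \eqref{double}, $z_g$ depends only on $\pi(g)$, and $\alpha_{f_1}(z_g)=z_{f_1g}=z_g$. Thus $z_g\in L^\infty(X)$, and these are exactly the families of Lemma \ref{families}.
\end{proof}

We can now state the characterization.

\begin{thm}\label{main}
For a lattice $L$, the following are equivalent.
\begin{itemize}
\item[(i)] $L$ is measurably algebraic.
\item[(ii)] $L$ is isomorphic to an interval in $\Lat(M\subseteq\mxg)$ for some properly outer action.
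\item[(iii)] $L$ is isomorphic to an interval in $\Lat(\mathcal A\subseteq M)$ for some Cartan masa $\mathcal A\subseteq M$.
\item[(iv)] $L$ is isomorphic to the lattice of all intermediate subfactors of an irreducible inclusion of II$_1$ factors
\[
L^\infty(Y)\rtimes\Lambda\subseteq L^\infty(Y)\rtimes\F_\infty,
\]
where $\F_\infty$ acts freely on a probability space $Y$, preserving the measure, and the subgroup $\Lambda$ is ergodic.
\end{itemize}
\end{thm}

\begin{proof}
For an inclusion as in (iv), freeness gives that the relative commutant is $L^\infty(Y)^\Lambda=\mathbb C1$. In particular, every intermediate algebra is a factor. So (iv) implies (ii) and (iii), and each of these implies (i) by Lemma \ref{necessary}. To obtain (iv) from (i), apply Lemma \ref{free} with a Bernoulli action. For the one-element lattice, simply take $\Lambda=\F_\infty$.
\end{proof}

Lemma \ref{examples} now has the following consequence.

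\begin{cor}
Every continuous lattice with a countable base, and every commutative subspace lattice on a separable Hilbert space, is the lattice of intermediate subfactors of an irreducible inclusion of II$_1$ factors with separable preduals.
\end{cor}

\section{Amenability}\label{sec5}

Let $\Delta=\mathbb Z_2*\mathbb Z_2*\mathbb Z_2$, with generating involutions $\tau_1,\tau_2,\tau_3$. This group is nonamenable. In this section $(\Omega,\nu)$ is $\{0,1\}^\Delta$ with the uniform product measure and the shift action. Define
\[
L_\Delta=\big\{(A,I):A\subseteq\Omega,\ I\subseteq\{1,2,3\},\ \tau_iA=A\text{ for all }i\in I\big\},
\]
where $A$ is taken modulo null sets and the order is inclusion in both coordinates. This is the measurably algebraic lattice on $L^\infty(\Omega)\oplus\mathbb C^3$ given by $(A,I)*(B,J)=(\bigcup_{j\in J}\tau_jA,\emptyset)$.

For the next three lemmas, suppose that $(A,I)\mapsto\HH(A,I)$ is an isomorphism of $L_\Delta$ onto an interval in $\Sub(\G)$, where $\G$ is a discrete measured groupoid over $(X,\mu)$. Write $\HH_A=\HH(A,\emptyset)$. The map $A\mapsto\HH_A$ preserves countable intersections and increasing unions. Our first task is to attach points of $\Omega$ to the arrows.

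\begin{lem}\label{labels}
There is a Borel map $D$ from $\HH_\Omega$ to the finite subsets of $\Omega$ such that $D(\gamma^{-1})=D(\gamma)$, $D(\gamma\eta)\subseteq D(\gamma)\cup D(\eta)$, and, for every Borel set $A$,
\begin{equation}\label{support}
\HH_A=\{\gamma\in\HH_\Omega:D(\gamma)\subseteq A\}\quad\text{modulo null sets.}
\end{equation}
\end{lem}

\begin{proof}
We may assume that $\HH_{U\cap V}=\HH_U\cap\HH_V$ holds exactly for all clopen $U,V$. Let $D(\gamma)$ be the intersection of the clopen sets $U$ with $\gamma\in\HH_U$. Compactness gives \eqref{support} for clopen sets, and the two algebraic properties follow. Monotone limits extend \eqref{support} to closed sets and, since $D(\gamma)$ is compact, to open sets. For Borel $A$, choose increasing closed sets $F_n\subseteq A$ and decreasing open sets $O_n\supseteq A$ with $\nu(O_n\setminus F_n)\to0$. Then
\[
\HH_A=\bigcup_n\HH_{F_n}\subseteq\{\gamma:D(\gamma)\subseteq A\}\subseteq\bigcap_n\HH_{O_n}=\HH_A.
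\]

It remains to prove finiteness. Let $m$ be a probability measure in the measure class of $\HH_\Omega$, and suppose that $D(\gamma)$ is infinite on a set of measure $\varepsilon>0$. For each $n$, choose a finite clopen partition of $\Omega$ so fine that $D(\gamma)$ meets at least $2^n$ cells on a set of measure at least $\varepsilon/2$. Select cells independently with probability $2^{-n}$, and let $B_n$ be their union. The expected value of $\nu(B_n)$ is $2^{-n}$, while that of $m\{\gamma:D(\gamma)\cap B_n\neq\emptyset\}$ is at least $\varepsilon/4$. By Markov's inequality, some selection satisfies
\[
\nu(B_n)\leq2^{3-n}/\varepsilon,\qquad m\{\gamma:D(\gamma)\cap B_n\neq\emptyset\}\geq\varepsilon/8.
\]
The sets $A_k=\Omega\setminus\bigcup_{n\geq k}B_n$ increase to a conull set, yet $m(\HH_{A_k})\leq1-\varepsilon/8$ for all $k$. This contradicts preservation of increasing unions.
\end{proof}

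Let $Z$ be the set of pairs $(x,\omega)\in X\times\Omega$ such that $\omega\in D(\gamma)$ for some $\gamma\in\HH_\Omega$ whose source lies in the $\G$-orbit of $x$. The fibers $Z_x$ are countable and constant along orbits. Give $Z$ the measure $\int|\cdot\cap Z_x|\,d\mu(x)$. By \eqref{support}, a subset of $\Omega$ is null if and only if its preimage in $Z$ is null. In particular, $Z$ is not null, and we may assume that every point of every $Z_x$ has trivial stabilizer in $\Delta$.

\begin{lem}\label{invariant}
For almost every $x$, the set $Z_x$ is $\Delta$-invariant.
\end{lem}

\begin{proof}
Fix $i$, and choose a Borel set $C$ such that $C$ and $\tau_iC$ partition the points not fixed by $\tau_i$. In $L_\Delta$ we have $(C,\emptyset)\vee(\emptyset,\{i\})=(\Omega,\{i\})$. So each $\gamma\in\HH_\Omega$ is a finite product of arrows from $\HH_C$ and $\HH(\emptyset,\{i\})$. Let $E\subseteq C$ be the union of the sets $D(\eta)$ over the factors $\eta$ taken from $\HH_C$. This is a finite subset of $Z_{s(\gamma)}$.

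If $U\supseteq E$ is clopen and $\tau_i$-invariant, then all the factors lie in $\HH(U,\{i\})$, and so
\[
\gamma\in\HH(U,\{i\})\cap\HH_\Omega=\HH_U.
\]
Only countably many almost everywhere relations have been used here. Intersecting over $U$ gives $D(\gamma)\subseteq E\cup\tau_iE$. Consequently, if $\omega\in D(\gamma)\cap\tau_iC$, then $\tau_i\omega\in E\subseteq Z_{s(\gamma)}$. Interchanging $C$ and $\tau_iC$ handles the remaining points.
\end{proof}

Thus $\Delta$ acts on $Z$ in the second coordinate, preserving the measure. Let $\mathcal B\subseteq L^\infty(Z)$ consist of the functions satisfying $f(x,\omega)=f(y,\omega)$ whenever $x$ and $y$ lie in the same $\G$-orbit. This algebra is $\Delta$-invariant and contains $L^\infty(\Omega)$.

\begin{lem}\label{state}
The algebra $\mathcal B$ has a $\Delta$-invariant state.
\end{lem}

\begin{proof}
Write $\mathcal B=L^\infty(\widetilde\Omega,\tilde\nu)$, with $\tilde\nu$ a probability measure and $\widetilde\Omega\to\Omega$ an equivariant map. Disintegrate $\tilde\nu$ into probability measures $\tilde\nu_\omega$. The action carries these fiber measures to equivalent ones. So the set of $\omega$ for which $\tilde\nu_\omega$ is finitely supported is invariant. If this set is not null, integrate the uniform measures on those finite supports against $\nu$ and normalize. This gives the required state.

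Suppose instead that it is null. For almost every $\omega$, a fixed countable generating algebra of $\widetilde\Omega$ then contains sets of arbitrarily small positive $\tilde\nu_\omega$-measure. Choosing the first suitable set in each fiber, we obtain sets $W_n$ with
\[
0<\tilde\nu_\omega(W_n)\leq2^{-n}\quad\text{for almost every }\omega.
\]
Regard $W_n$ as a subset of $Z$ that is invariant along $\G$-orbits, and define
\[
\mathcal K_n=\big\{\gamma\in\HH_\Omega:(\{s(\gamma)\}\times D(\gamma))\cap W_n=\emptyset\big\}.
\]
This is a subgroupoid between $\HH_\emptyset$ and $\HH_\Omega$. Since our copy of $L_\Delta$ is a full interval, $\mathcal K_n=\HH_A$ for some $A$.

We claim that $A$ is null. Every arrow of $\HH_\Omega$ is a product of arrows from $\HH_A$ and $\HH_{\Omega\setminus A}$. So, for almost every $(x,\omega)\in Z$ with $\omega\in A$, there is an arrow $\eta\in\HH_A=\mathcal K_n$ on the orbit of $x$ with $\omega\in D(\eta)$. Hence $(x,\omega)\notin W_n$. Since $W_n$ has positive measure in almost every fiber, the claim follows.

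Thus $\mathcal K_n=\HH_\emptyset$ for all $n$. On the other hand, by the Borel--Cantelli lemma, almost every point of $Z$ belongs to only finitely many $W_n$. As $D(\gamma)$ is finite, almost every $\gamma\in\HH_\Omega$ belongs to some $\mathcal K_n$. This gives the contradiction $\HH_\Omega=\HH_\emptyset$.
\end{proof}

\begin{thm}\label{obstruction}
If $L_\Delta$ is isomorphic to an interval in $\Sub(\G)$, then the orbit equivalence relation of $\G$ is nonamenable.
\end{thm}

\begin{proof}
By \cite{CFW}, an amenable relation is generated by a single nonsingular transformation $S$. If this were so here, $S$ would act on the first coordinate of $Z$, commuting with $\Delta$, and with fixed point algebra $\mathcal B$. A pointwise $w^*$-limit, along a free ultrafilter, of the averages $\frac1n\sum_{k<n}f\circ S^k$ would be a unital positive equivariant map $L^\infty(Z)\to\mathcal B$.

Since $\Delta$ acts freely on each countable fiber $Z_x$, its action on $Z$ has a Borel fundamental domain. This gives a unital equivariant embedding $\ell^\infty(\Delta)\to L^\infty(Z)$. Composing these two maps with the state of Lemma \ref{state} produces an invariant mean on $\Delta$, which is impossible.
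\end{proof}

For the converse we need two results from measured group theory. Gaboriau and Lyons \cite{GL} proved that, for nonamenable $G$, the Bernoulli orbit relation on $[0,1]^G$ contains the orbits of a free ergodic action of $\F_2$. Miller and Tserunyan \cite{MT} proved that an ergodic treeable measure-preserving relation of cost $n$ is generated by a free action of $\F_n$ in which each generator is ergodic.

\begin{thm}\label{dichotomy}
For a countable group $G$, the following are equivalent.
\begin{itemize}
\item[(i)] $G$ is nonamenable.
\item[(ii)] Every measurably algebraic lattice is isomorphic to an interval in $\Lat(L^\infty(Y')\subseteq L^\infty(Y')\rtimes G)$ for some free ergodic nonsingular action of $G$ on a standard measure space $Y'$.
\item[(iii)] $L_\Delta$ is isomorphic to an interval in $\Lat(M\subseteq\mxg)$ for some properly outer action of $G$.
\end{itemize}
\end{thm}

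\begin{proof}
Clearly (ii) implies (iii). Nonsingular actions of amenable groups have amenable orbit relations, so (iii) implies (i) by \eqref{latsub} and Theorem \ref{obstruction}.

Assume (i), and let $Y=[0,1]^G$. The results just quoted give a free action of $\F_2=\gen{a,b}$ on $Y$, with orbits inside the $G$-orbits and with $a$ ergodic. Restrict it to the copy of $\F_\infty$ freely generated by $f_n=b^{n-1}ab^{1-n}$, $n\geq1$. Given a measurably algebraic lattice $L$, Lemma \ref{free} provides $X$ such that $L$ is an interval in $\Sub(\mathcal S)$, where $\mathcal S$ is the ergodic orbit relation of $\F_\infty$ on $X\times Y$.

Define $c(f,y)\in G$ by $c(f,y)y=fy$, and let $\F_\infty$ act on $X\times Y\times G$ by
\[
f(x,y,g)=(fx,fy,g\,c(f,y)^{-1}).
\]
Distinct points of an orbit have distinct last coordinates. Fix an enumeration of $G$ beginning with $e$, and select from each orbit the point whose last coordinate comes first. This is a Borel fundamental domain containing $Y_0=X\times Y\times\{e\}$. So the quotient $Y'$ is a standard $\sigma$-finite measure space, on which $G$ acts by left multiplication in the last coordinate, preserving the measure.

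The map $[x,y,g]\mapsto gy$ is equivariant, so this action is free. The set $Y_0$ meets every orbit, and the orbit relation $\mathcal R$ restricts to $\mathcal S$ on $Y_0$. Hence the action is ergodic. Extending subrelations of $\mathcal S$ trivially off $Y_0$ identifies $\Sub(\mathcal S)$ with an interval in $\Sub(\mathcal R)$, and (ii) follows.
\end{proof}

The relation associated to a Cartan masa in an injective algebra is amenable \cite{CFW}. Theorems \ref{main} and \ref{obstruction} therefore give the following.

\begin{cor}\label{injective}
The lattice $L_\Delta$ is the intermediate subfactor lattice of an irreducible inclusion of II$_1$ factors. It is not isomorphic to $\Lat(N\subseteq M)$ when $M$ is injective and $N$ contains a Cartan masa of $M$.
\end{cor}

\section{Reconstruction of the action}\label{sec6}

In this section $\G$ and $\G'$ are discrete measured groupoids over $X$ and $X'$, almost all of whose orbits are infinite. We fix a lattice isomorphism $\Phi:\Sub(\G)\to\Sub(\G')$, and write $0$ for the subgroupoid of units.

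An \emph{edge} of $\G$ is a pair $\{\gamma,\gamma^{-1}\}$ of arrows with distinct endpoints. A \emph{loop} is a subgroup of prime order in an isotropy group. We call edges and loops \emph{atoms}. Each has a \emph{support}, consisting of two points or one point of $X$. The atoms form a standard Borel space $\At$, in which a set is declared null if the union of its supports is null.

For $E\subseteq\At$, let $\gen E$ be the subgroupoid generated by $E$ and the units, and let $\overline E$ be the set of atoms contained in $\gen E$. Call a Borel set $E$ \emph{sparse} if its members have pairwise disjoint supports. Then $\overline E=E$, and $F\mapsto\gen F$ identifies the measure algebra of $E$ with the interval $[0,\gen E]$. The space $\At$ is a countable union of sparse sets $S_n$. We use the same notation for $\G'$.

\begin{lem}\label{pointmap}
There is a measure class preserving isomorphism $\phi:\At\to\At'$ such that $\Phi\gen E=\gen{\phi E}$ and $\phi(\overline E)=\overline{\phi E}$, modulo null sets, for every Borel set $E$.
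\end{lem}

\begin{proof}
Suppose that $\HH\neq0$ and that $[0,\HH]$ is a Boolean algebra. We claim that $\HH$ contains a non-null set of atoms. Otherwise $\HH$ is a bundle of torsion-free groups. Choose nontrivial elements $g_x\in\HH$ over a non-null set. The bundle generated by the $g_x^2$ is properly contained in the bundle generated by the $g_x$, and has nonzero meet with each nonzero subbundle of the latter. This is impossible in a Boolean algebra.

If $E\subseteq\At$ is sparse and not null, the claim applied to $\Phi\gen E$ gives a non-null sparse $F'$ with $\gen{F'}\leq\Phi\gen E$. Then $\gen{F'}=\Phi\gen F$ for some non-null $F\subseteq E$. By exhaustion, $\At$ has a countable partition, modulo null sets, into sparse sets $F_n$ with $\Phi\gen{F_n}=\gen{F_n'}$ and $F_n'$ sparse.

The sets $F_n'$ are disjoint because $\Phi$ preserves meets. They cover $\At'$: by the same argument for $\Phi^{-1}$, any non-null subset of $\At'$ contains a non-null sparse $F'$ with $\gen{F'}=\Phi\gen F$ and $F$ sparse, and $F$ meets some $F_n$ in a non-null set.

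The Boolean isomorphisms $[0,\gen{F_n}]\to[0,\gen{F_n'}]$ are implemented by point maps, which combine to give $\phi$. Taking joins gives $\Phi\gen E=\gen{\phi E}$. Taking meets with each $\gen{F_n}$ then gives $\phi(\overline E)=\overline{\phi E}$.
\end{proof}

\begin{lem}\label{pairs}
After discarding invariant null subsets of $X$ and $X'$, the map $\phi$ is a Borel bijection and $\phi\big(\overline{\{a,b\}}\big)=\overline{\{\phi a,\phi b\}}$ for all atoms $a,b$.
\end{lem}

\begin{proof}
Fix a countable algebra of Borel sets separating the points of $X$. For $U$ in this algebra, let $S_n(U)$ be the set of members of $S_n$ supported in $U$. Let $\mathcal E$ be the countable family of sets $S_m(U)\cup S_n(V)$. We claim that
\begin{equation}\label{local}
\overline{\{a,b\}}=\bigcap\{\overline E:a,b\in E\in\mathcal E\}.
\end{equation}
Let $c\notin\overline{\{a,b\}}$, and let $K$ be the union of the supports of $a,b,c$. Take $m,n$ with $a\in S_m$ and $b\in S_n$. Choose $U$ and $V$ whose intersections with $K$ are the supports of $a$ and $b$ respectively. By sparseness, the only members of $E=S_m(U)\cup S_n(V)$ whose supports meet $K$ are $a$ and $b$. Thus $c\notin\overline E$, proving \eqref{local}.

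Enlarging $\mathcal E$ preserves \eqref{local}, so we may suppose that $\phi(\mathcal E)$ has the same property in $\At'$. Discard invariant null sets containing the supports of all atoms at which $\phi$ fails to be a bijection, or at which $\phi(\overline E)=\overline{\phi E}$ fails for some $E\in\mathcal E$. Then discard, alternately on the two sides, the orbits supporting images or preimages of discarded atoms. After countably many steps the remaining atoms correspond bijectively, and \eqref{local} gives the result.
\end{proof}

\begin{thm}\label{recon}
Let $\G$ and $\G'$ be discrete measured groupoids with almost all orbits infinite. Every lattice isomorphism $\Sub(\G)\to\Sub(\G')$ is induced by a measure class preserving isomorphism between the restrictions of $\G$ and $\G'$ to invariant conull sets.
\end{thm}

\begin{proof}
Take $\phi$ as in Lemma \ref{pairs}. Say that distinct atoms $a,b$ are \emph{linked} if $\overline{\{a,b\}}$ has more than two elements. Let $N(a)$ consist of $a$ and the atoms linked to it. Then $\phi(N(a))=N(\phi a)$.

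Atoms with disjoint supports are not linked. An edge $a$, represented by $\gamma:x\to y$, is linked to every other atom whose support meets $\{x,y\}$. For an edge with just one endpoint in common, composition gives a third edge. For a loop at $x$ or $y$, composition gives a new edge. For a parallel edge $\eta:x\to y$, the element $g=\eta^{-1}\gamma$ either has finite order and yields a loop, or has infinite order and yields the new edge $\gamma g$.

So, for an edge $a$, the set $N(a)$ consists of all atoms meeting its support. For a loop at $x$, it consists of some of the atoms meeting $\{x\}$. Since orbits are infinite, the edges are exactly the atoms for which $N(a)$ is maximal under inclusion. Two edges have the same support exactly when their sets $N(a)$ agree. Therefore $\phi$ induces a bijection between the two-point subsets of orbits, and this bijection preserves the relation of intersecting in both directions.

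A maximal pairwise intersecting family of such subsets is either a triangle or the infinite family of all those containing a given point. Hence there is a bijection $\theta:X\to X'$ that carries the support of each edge $a$ to the support of $\phi a$. The point $\theta(x)$ is the common endpoint of the images of the edges at $x$, so $\theta$ is Borel. It preserves the measure class because a subset of $X$ is null exactly when the edges meeting it form a null set.

For $\gamma:x\to y$ with $x\neq y$, let $\Theta(\gamma)$ be the member of $\phi\{\gamma,\gamma^{-1}\}$ that goes from $\theta x$ to $\theta y$. If $\eta:y\to w$ and $x,y,w$ are distinct, then the edges of $\gamma$ and $\eta$ generate exactly one further atom, the edge of $\eta\gamma$. Thus
\begin{equation}\label{triangle}
\Theta(\eta\gamma)=\Theta(\eta)\Theta(\gamma).
\end{equation}
For $g$ in the isotropy group at $x$, put $\Theta(g)=\Theta(\gamma)^{-1}\Theta(\gamma g)$, where $\gamma$ goes from $x$ to another point. By \eqref{triangle}, two choices of $\gamma$ with different ranges give the same value. Comparing with a third range shows that all choices do.

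We now have $\Theta(\gamma\kappa)=\Theta(\gamma)\Theta(\kappa)$ whenever the range of $\gamma$ is not an endpoint of $\kappa$. Given composable $\kappa_1,\kappa_2$, choose $\gamma$ with range outside all their endpoints. Then
\[
\Theta(\gamma)\Theta(\kappa_1\kappa_2)=\Theta(\gamma\kappa_1\kappa_2)=\Theta(\gamma)\Theta(\kappa_1)\Theta(\kappa_2).
\]
So $\Theta$ is a Borel homomorphism, and the same construction for $\phi^{-1}$ gives its inverse.

By Lemma \ref{pointmap}, $\Theta$ and $\Phi$ agree on subgroupoids generated by edges. Every subgroupoid is the join of one of these and countably many bundles of cyclic groups $\gen{g_x:x\in B}$. After subdividing $B$, choose Borel families of arrows $\gamma_x,\eta_x$ with source $x\in B$, whose range maps are injective and whose two images are disjoint from each other and from $B$. Then
\[
\gen{g_x:x\in B}=\gen{\gamma_x,\gamma_xg_x:x\in B}\wedge\gen{\eta_x,\eta_xg_x:x\in B}.
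\]
Both terms on the right are generated by edges. Hence $\Theta$ induces $\Phi$ on all of $\Sub(\G)$.
\end{proof}

\begin{cor}
Let $G_i$ act on $M_i$ by properly outer $*$-automorphisms, for $i=1,2$. Suppose that $M_i$ has center $L^\infty(X_i)$ and that almost all orbits in $X_i$ are infinite.
\begin{itemize}
\item[(i)] The lattices $\Lat(M_i\subseteq M_i\rtimes G_i)$ are isomorphic if and only if the measured groupoids $G_i\ltimes X_i$ are isomorphic. For free actions on the $X_i$, this means orbit equivalence.
\item[(ii)] Suppose that $G_1$ is an ICC group with property (T), that $X_1$ is a nontrivial Bernoulli shift, and that the action on $X_2$ is free, ergodic and probability measure preserving. If the lattices are isomorphic, then $G_1\cong G_2$ and the actions on $X_1$ and $X_2$ are conjugate.
\end{itemize}
\end{cor}

\begin{proof}
Part (i) follows from \eqref{latsub} and Theorem \ref{recon}. In (ii), ergodicity forces the resulting orbit equivalence to preserve the probability measures. Popa's superrigidity theorem \cite{Pop} states that a free ergodic measure-preserving action orbit equivalent to such a Bernoulli shift is conjugate to it, through an isomorphism of the groups.
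\end{proof}

\begin{rem}\label{limits}
(i)\quad Some hypothesis on orbits is needed in Theorem \ref{recon}. For outer actions on factors, all groups of prime order give the same lattice.

\noindent(ii)\quad Not every intermediate subfactor lattice is measurably algebraic. In $L(\Z,*)$, a family of nonzero elements with pairwise meet zero is countable. By \cite{ILP}, a minimal action of $SO(3)$ on a factor $M$ gives uncountably many minimal intermediate subfactors for $M^{SO(3)}\subseteq M$, one for each maximal closed subgroup. We do not know a characterization covering arbitrary inclusions.

\noindent(iii)\quad We do not know whether the Cartan hypothesis can be removed from Corollary \ref{injective}, that is, whether $L_\Delta$ is the lattice of any inclusion of hyperfinite II$_1$ factors.\hfill$\square$
\end{rem}

\end{document}
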